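\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Tilting modules, Frobenius kernels and dynamical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in characteristic
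$p\geq 3h-3$. We give generators and relations for the category of projective
$G_rT$-modules, for every $r$, by a recursion starting from $G_1$. When the
second $p$-adic digit of the weights is far from the walls we solve the
recursion. The result is the tensor product of the categories for $G_1T$ and
$G_{r-1}T$, with composition twisted by the fusion operator of Etingof and
Varchenko. The same holds for $G_1$-projective tilting modules for $G$. This
determines the radical series of generic projective $G_rT$-modules. The twist
cannot be removed: for $SL_3$ and for all groups of rank at least $3$,
independence of $p$ fails for every $r\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically
closed field $k$ of characteristic $p>0$, with maximal torus $T$ and Frobenius
kernels $G_r$. Building on \cite{AST}, Andersen showed in \cite{A} that for
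$p>2$ the category $\T(G)$ of tilting modules and the category $\cP_r$ of
projective $G_rT$-modules are cellular. From this he obtained generators for
their morphisms, and he asked for the relations. For $\cP_r$ he found them when
$G=SL_2$ and $r\leq 2$. Much more is known for $SL_2$ and $GL_2$ by the work of
Tubbenhauer--Wedrich \cite{TW} and Miemietz--Turner \cite{MT}. For general $G$
the basic result concerns $r=1$. It is the theorem of Andersen, Jantzen and
Soergel \cite{AJS} that the regular blocks of $\cP_1$ are independent of $p$.

In this paper we treat all $G$ and all $r$. We assume $p\geq 3h-3$, where $h$ is
the Coxeter number. The basic algebra $A$ of $G_1$ then carries an action of
$G$. Our first result, Theorem \ref{presentation}, turns an equivariant
presentation of $A$ into a presentation of $\cP_r$ relative to $\cP_{r-1}$. This
step is formal. Its relations involve all the ways of decomposing tensor products
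in $\cP_{r-1}$, and the real problem is to compute these.

Our main result, Theorem \ref{main}, does this when the second $p$-adic digit of
the weights is deep inside an alcove. It may be read as Steinberg's tensor
product theorem for morphisms. Locally the morphism spaces of $\cP_r$ are
$A_\eta\otimes\Hom(M,M')$, where $A_\eta$ is a weight space of $A$ and $M,M'$
lie in a fixed regular linkage class $\mu$ of $\cP_{r-1}$. The composition is
\[
(a'\otimes f')\circ(a\otimes f)=m\big(J(\mu+\eta''+x)(a\otimes a')\big)\cdot f'f .
\]
Here $m$ is the multiplication of $A$, the weight $\eta''$ records the position
of the target, and $x$ is a nilpotent central parameter. The operator $J$ is the
fusion operator of Etingof and Varchenko \cite{EV}, a rational function which
does not depend on $p$. The same formula describes the $G_1$-projective tilting
modules for $G$. As a consequence, radical series are multiplicative over deep
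digits. For large $p$ the generic indecomposable projective $G_rT$-modules are
therefore rigid of Loewy length $2r|R^+|+1$. For $r=1$ this is due to Andersen
and Kaneda \cite{AK}.

The relations in \cite[\S6.3]{A} consist of two copies of the relations for
$r=1$ together with commuting squares. One might expect the same in general, and
thus an extension of \cite{AJS} to all $r$. We prove that this is false. For
$SL_3$ the relations at one vertex determine six points on a projective line,
and among their cross-ratios are the numbers
\[
\frac{1}{1-\langle\mu+\rho,\alpha^\vee\rangle^2},\qquad \alpha\in R^+ .
\]
So the category remembers the digit $\mu$ itself and not only its alcove. We
deduce in Theorem \ref{noAJS} that for $SL_3$, and for all $G$ of rank at least
$3$, the endomorphism algebras of bounded dimension in $\cP_r$, $r\geq2$, fall
into at least $cp^2$ isomorphism classes.

We use several known ideas. Describing modules as modules over an algebra in the
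category of Frobenius twists is in the spirit of \cite{AG} and \cite{MT}. The
link between projective functors and fusion operators in characteristic zero
comes from \cite{BG}, \cite{EV} and \cite{KS}. Harish-Chandra bimodules were made
to act on modular representations in \cite{BR}.

The results have the following limits. They take the algebra $A$ as input. Near
the walls we have only the recursive presentation, and we have not made the
required distance to the walls explicit. We do not treat small primes, where the
lifting of projective modules that we use can fail, see \cite{BNPS}. Finally,
Theorem \ref{noAJS} leaves out the types $B_2$ and $G_2$.

The paper is organized as follows. Section 2 introduces $A$ and gives the
recursive presentation. Section 3 transports fusion operators to characteristic
$p$. Section 4 contains the main theorem and its application to radical series.
Section 5 works out the case $G=SL_3$ and proves the failure of independence
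of $p$.

\section{The first Frobenius kernel and a recursive presentation}

\subsection{Notation}
Our general reference is \cite{RAG}, and we keep the notation of \cite{A}. Thus
$R\supset R^+$ are the roots and positive roots, $X$ is the weight lattice, $X_1$
is the set of restricted weights, $W$ is the Weyl group and $W_p$ is the affine
Weyl group. We write $\cC(K)$ for the category of finite dimensional $K$-modules.
The simple and indecomposable tilting $G$-modules are $L(\nu)$ and $T(\nu)$. For
$G_rT$ we have the simple modules $L_r(\nu)$, their projective covers $Q_r(\nu)$,
the baby Verma modules $\Delta_r(\nu)$ and their duals $\nabla_r(\nu)$. The
indecomposable projective module with highest weight $\nu$ is $T_r(\nu)$. We put
$\cP_0=\cC(T)$.

If $\cC$ is $\cC(G)$ or $\cC(G_sT)$ with $s\geq1$, and $\mu$ lies in the
fundamental alcove, then $\cC_\mu$ denotes the linkage class of $W_p\cdot\mu$.
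For $b\geq0$ we set
\[
Y_b=\{\eta\in X\mid |\langle\eta,\alpha^\vee\rangle|\leq b\text{ for all }\alpha\in R\}.
\]
A weight $\nu$ is \emph{$n$-deep} if every $\langle\nu+\rho,\alpha^\vee\rangle$
has distance greater than $n$ from $p\Z$. This depends only on $\nu$ modulo $pX$.

\subsection{The algebra $A$}
From now on $p\geq 3h-3$. For $\lambda\in X_1$ put
$\hat\lambda=2(p-1)\rho+w_0\lambda$ and $Q(\lambda)=T(\hat\lambda)$. Since
$p\geq2h-2$, the restriction of $Q(\lambda)$ to $G_1T$ is $Q_1(\lambda)$, and
$Q(\lambda)\otimes T(\nu)^{(1)}\simeq T(\hat\lambda+p\nu)$ for dominant $\nu$, see
\cite{Do} and \cite[II.E.9]{RAG}. Define
\[
A(\lambda,\lambda')=\Hom_{G_1}(Q(\lambda),Q(\lambda'))^{(-1)},\qquad
A=\bigoplus_{\lambda,\lambda'\in X_1}A(\lambda,\lambda').
\]
This is a basic algebra on which $G$ acts by automorphisms. Its multiplication is
the $G$-homomorphism $m(a\otimes a')=a'\circ a$. We write $\rad^iA$ for the powers
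of its radical.

\begin{lem}\label{small}
The $G$-module $A$ is semisimple and its weights lie in $Y_{2h}$.
\end{lem}

\begin{proof}
If $L(\nu)$ is a composition factor of $A(\lambda,\lambda')$, then
$L(\lambda+p\nu)$ is a composition factor of $Q(\lambda')$. Pairing the inequality
$\lambda+p\nu\leq\hat\lambda'$ with the highest coroot $\alpha_0^\vee$ gives
$\langle\nu,\alpha_0^\vee\rangle\leq 2h-3$. Hence $\nu$ lies in the fundamental
alcove, and the linkage principle gives semisimplicity.
\end{proof}

Let $\cD$ be either $\cP_{r-1}$ or $\T(G)$. For $N\in\cD$ write
\[
(\lambda,N)=Q(\lambda)\otimes N^{(1)}.
\]
In the first case this is a $G_rT$-module. The functor $\Hom((\lambda,N),-)$ equals
$\Hom(N,\Hom_{G_1}(Q(\lambda),-)^{(-1)})$, so
$(\lambda,Q_{r-1}(\nu))\simeq Q_r(\lambda+p\nu)$. In the second case we obtain the
modules $T(\hat\lambda+p\nu)$, which are the $G_1$-projective indecomposable
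tilting modules. In both cases, taking $G_1$-invariants first gives
\begin{equation}\label{hom}
\Hom((\lambda,N),(\lambda',N'))=\Hom(N,A(\lambda,\lambda')\otimes N').
\end{equation}
Under this identification composition becomes
\begin{equation}\label{comp}
\psi\circ\varphi=(m\otimes1)(1\otimes\psi)\varphi .
\end{equation}

\subsection{Generators and relations}
By Lemma \ref{small} we can choose $G$-stable complements $E(\lambda,\lambda')$ to
$\rad^2A$ in $\rad\,A$. Let $E$ be their sum. Let $\mathbf T(E)=\bigoplus_jE^j$ be
the corresponding path algebra, where $E^j$ is the span of the paths of length $j$.
Choose a finite dimensional $G$-submodule
$\Rel=\bigoplus\Rel(\lambda,\lambda')$ which generates the kernel of
$\mathbf T(E)\to A$.

\begin{thm}\label{presentation}
Let $r\geq1$. Then $\cP_r$ is the additive closure of the $k$-linear category with
objects $(\lambda,N)$, $\lambda\in X_1$, $N\in\cP_{r-1}$, generated by
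\begin{enumerate}
\item[(G1)] the elements of $\Hom(N,N')$, as morphisms $(\lambda,N)\to(\lambda,N')$;
\item[(G2)] the elements of $\Hom(N,E(\lambda,\lambda')\otimes N')$, as morphisms
$(\lambda,N)\to(\lambda',N')$;
\end{enumerate}
subject to the following relations.
\begin{enumerate}
\item[(R1)] Linear combinations of generators, and composites with the generators
(G1), are computed in $\cP_{r-1}$.
\item[(R2)] Every element of $\Hom(N,\Rel(\lambda,\lambda')\otimes N')$ is zero.
\end{enumerate}
In (R2), an element of $\Hom(N,E^j\otimes N')$ is read as a combination of paths of
length $j$ through the modules $E^{j-i}\otimes N'$.
\end{thm}

\begin{proof}
For a $G$-module $F=\bigoplus F(\lambda,\lambda')$, the spaces
$\Hom(N,F(\lambda,\lambda')\otimes N')$ form a bimodule $B(F)$ over the category
given by (G1). If $F'$ is finite dimensional, then $F'\otimes N''\in\cP_{r-1}$ for
all $N''\in\cP_{r-1}$. By the Yoneda lemma, composition therefore identifies the
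tensor product of the bimodules $B(F)$ and $B(F')$ with $B(F\otimes F')$. Here the
last tensor product is taken over the vertices $\lambda$. So (G1), (G2) and (R1)
define the category $B(\mathbf T(E))$.

The functor $B$ is exact because $N$ is projective. Apply it to the exact sequence
\[
\mathbf T(E)\otimes\Rel\otimes\mathbf T(E)\longrightarrow\mathbf T(E)
\longrightarrow A\longrightarrow0 .
\]
It follows that imposing (R2) gives $B(A)$. We conclude by \eqref{hom} and
\eqref{comp}.
\end{proof}

\section{Fusion operators}

\subsection{Characteristic zero}\label{char0}
In this subsection $\g$ is the split form over $\mathbb Q$, with Cartan subalgebra
$\h$, enveloping algebra $U$ and centre $Z\subset U$. Let $K$ be the localization
of $\mathbb Q[\h^*]$ at all the functions $\langle\xi,\alpha^\vee\rangle-j$, where
$\alpha\in R$, $j\in\Z$, and $\xi$ is the variable in $\h^*$. For $\eta\in X$ let
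$\mathbf M(\eta)$ be the Verma module over $K$ with highest weight $\xi+\eta$. The
action on $\mathbf M(0)$ embeds $Z$ in $K$.

The Shapovalov form on each $\mathbf M(\eta)$ is invertible over $K$. Hence, for a
finite dimensional module $F$ and $v\in F_{\eta-\eta'}$, there is a unique
homomorphism
\[
\Phi^v:\mathbf M(\eta)\to F\otimes\mathbf M(\eta')
\]
taking the highest weight vector $1$ to $v\otimes1$ plus terms whose second factor
has lower weight. As $v$ runs through a weight basis, these maps decompose
$F\otimes\mathbf M(\eta')$ into a direct sum of Verma modules. The \emph{fusion
operator} $J(\xi)\in K\otimes\End(F\otimes F')$ of \cite{EV} is defined by
\begin{equation}\label{fusion}
(1\otimes\Phi^{v'})\,\Phi^{v}=\Phi^{J(\xi+\eta'')(v\otimes v')}:\
\mathbf M(\eta)\to F\otimes F'\otimes\mathbf M(\eta'').
\end{equation}
It is computed by inverting the Shapovalov form. It preserves weights, it is
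natural in $F$ and $F'$, and it is the identity if one of them is trivial. Also
$J-1$ strictly raises the weight of the first factor, so $J$ is invertible.

Put $\cH(F,F')=(\Hom(F,F')\otimes U)^{\g}$. This is a free $Z$-module of finite
rank by Kostant's theorem. Its elements are natural transformations
$F\otimes-\to F'\otimes-$.

\begin{lem}\label{BG}
The map $K\otimes_Z\cH(F,F')\to
\Hom_{K\otimes U}(F\otimes\mathbf M(0),F'\otimes\mathbf M(0))$ is bijective.
\end{lem}

\begin{proof}
The target is the free $K$-module $K\otimes\Hom_{\h}(F,F')$. Let $\xi_0$ be a
complex weight with no integral $\langle\xi_0,\alpha^\vee\rangle$. The
specialization of our map at $\xi_0$ is the evaluation of morphisms of projective
functors on the Verma module of highest weight $\xi_0$. This is bijective because
$\xi_0$ is dominant \cite[Theorem 3.5]{BG}. So the two ranks agree, and the zeros
of the determinant lie in the countably many hyperplanes
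$\langle\xi,\alpha^\vee\rangle=j$. The determinant is therefore a unit in $K$.
\end{proof}

For $\eta\in X$ let $F^\eta$ be the simple module with extremal weight $\eta$. By
Lemma \ref{BG} there is an idempotent $e_\eta\in K\otimes_Z\cH(F^\eta,F^\eta)$
which projects $F^\eta\otimes\mathbf M(0)$ onto its summand $\mathbf M(\eta)$. Each
$\Phi^v$ comes from a unique element
\[
\phi^v\in(1\otimes e_{\eta'})\big(K\otimes_Z\cH(F^\eta,F\otimes F^{\eta'})\big)e_\eta .
\]
Again by Lemma \ref{BG}, the following hold in $K\otimes_Z\cH$.
\begin{enumerate}
\item[(a)] The $\phi^v$, for $v$ in a weight basis of $F$, give an isomorphism
$\bigoplus_\eta F_{\eta-\eta'}\otimes e_\eta\to F\otimes e_{\eta'}$.
\item[(b)] For each homomorphism $f:F\otimes F'\to F''$ we have
\[
(f\otimes1)(1\otimes\phi^{v'})\phi^v=\phi^{f(J(\xi+\eta'')(v\otimes v'))}.
\]
\item[(c)] The diagonal action of $z\in Z$ on $F^\eta\otimes-$ restricts on the
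image of $e_\eta$ to multiplication by $z(\xi+\eta)$.
\end{enumerate}

\subsection{Reduction modulo $p$}
Let $\cC$ be $\cC(G)$ or $\cC(G_sT)$ with $s\geq1$. Let $\mu$ lie in the
fundamental alcove and assume that $p\nmid|W|$. Then $pX\cap\Z R=p\Z R$, and hence:
\begin{equation}\label{separate}
\parbox{0.8\textwidth}{if $\nu,\nu'$ lie in the fundamental alcove,
$\nu-\nu'\in\Z R$ and $w\cdot\nu\equiv\nu'\pmod{pX}$ with $w\in W$, then $\nu=\nu'$
and $w=1$.}
\end{equation}
In particular $k[\h^*]^{W\cdot}\subset k[\h^*]$ is \'etale at $\mu$, so the two
completions there agree. The Harish-Chandra centre acts on $\cC_\mu$ with
generalized central character $\mu$. This action therefore extends uniquely to the
completion of $k[\h^*]$ at $\mu$. For a rational function $g$ which is regular at
$\mu$ we write $g(\mu+x)$ for the resulting natural endomorphism of the identity
functor of $\cC_\mu$. On each module $g(\mu+x)-g(\mu)$ is nilpotent.

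Call a $G$-module \emph{$b$-small} if it is semisimple with weights in $Y_b$.

\begin{prop}\label{modp}
For each $b$ there is an integer $n$, depending only on $R$ and $b$, with the
following property. Let $\mu$ be an $n$-deep weight in the fundamental alcove. Then
there are equivalences $\Theta_\eta:\cC_\mu\to\cC_{\mu+\eta}$ for $\eta\in Y_{2b}$.
They are translation functors, and $\Theta_0$ is the identity. For $F$ $b$-small
and $\eta'\in Y_b$ there are natural transformations
$\phi^v:\Theta_\eta\to F\otimes\Theta_{\eta'}$, linear in $v\in F_{\eta-\eta'}$,
such that:
\begin{enumerate}
\item they give an isomorphism
$\bigoplus_\eta F_{\eta-\eta'}\otimes\Theta_\eta\to F\otimes\Theta_{\eta'}$;
\item if $F,F',F''$ are $b$-small, $f\in\Hom_G(F\otimes F',F'')$ and
$\eta,\eta',\eta''\in Y_b$, then
\[
(f\otimes1)(1\otimes\phi^{v'})\phi^v=\phi^{f(J(\mu+\eta''+x)(v\otimes v'))}
\]
for $v\in F_{\eta-\eta'}$ and $v'\in F'_{\eta'-\eta''}$.
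\end{enumerate}
In (2), a coefficient $g(\mu+x)$ acts on $\Theta_\eta M$ as $\Theta_\eta(g(\mu+x))$.
\end{prop}

\begin{proof}
Consider the following instances of (a)--(c) in Subsection \ref{char0}. We take (a)
for simple $F$ with weights in $Y_b$ and $\eta'\in Y_b$, and also for $F=F^\eta$
with $\eta\in Y_{2b}$ and $\eta'=0$. We take (b) for simple modules with weights in
$Y_b$, for $\eta,\eta',\eta''\in Y_b$, and for $f$ in a basis of the integral
homomorphisms between Weyl lattices. We take (c) for $\eta\in Y_{2b}$ and $z$ in a
finite set of generators of $Z$.

These are finitely many identities among finitely many elements, including the
inverses in (a). So they are defined and valid after inverting a single integer $N$
and the functions $\langle\xi+\rho,\alpha^\vee\rangle-j$ with $|j|\leq n$, for some
$n$. Enlarge $N$ so that $|W|$ divides it, the chosen generators generate the
Harish-Chandra centre over $\Z[1/N]$, and the chosen $f$ span all homomorphisms
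after reduction. Then enlarge $n$ so that $n\geq N+2b+h$. If an $n$-deep weight
$\mu$ exists, then $p>n$. So all the Weyl modules involved are simple, and all the
denominators are invertible at $\mu$.

Elements of $\cH$ reduce to $G$-invariant elements, and these act on modules in
$\cC$ by morphisms in $\cC$. Let the scalars $g(\xi)$ act on $\cC_\mu$ by
$g(\mu+x)$. Then $e_\eta$ is a natural idempotent on $F^\eta\otimes M$, and we let
$\Theta_\eta M$ be its image. The identities (a) and (b) give (1) and (2) for simple
modules, and hence for all $b$-small modules.

It remains to identify $\Theta_\eta$. The module $F^\eta\otimes M$ lies in the sum
of the classes $\cC_{\mu+\zeta}$, where $\zeta$ runs through the weights of
$F^\eta$. By \eqref{separate} these classes have distinct central characters. By
(a) we have $F^\eta\otimes M=\bigoplus_\zeta(F^\eta)_\zeta\otimes\Theta_\zeta M$,
and by (c) the module $\Theta_\zeta M$ has generalized central character
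$\mu+\zeta$. So $\Theta_\eta M$ is the component of $F^\eta\otimes M$ in
$\cC_{\mu+\eta}$. Thus $\Theta_\eta$ is the translation functor between two weights
of the same alcove. This is an equivalence \cite[II.7.9, II.9.22]{RAG}.
\end{proof}

\section{Deep weights}

\subsection{The twisted tensor product theorem}
Fix $b\geq2h$ and let $n$ be as in Proposition \ref{modp}. We shorten ``$n$-deep''
to ``deep''. Let $\cD$ be $\cP_{r-1}$ with $r\geq2$, or $\T(G)$. Note that $n$
depends on neither $p$ nor $r$.

\begin{thm}\label{main}
Let $\mu$ be a deep weight in the fundamental alcove. For $\lambda,\lambda'\in X_1$,
$\eta,\eta'\in Y_b$ and $M,M'\in\cD_\mu$ there are isomorphisms
\[
\Hom\big((\lambda,\Theta_\eta M),(\lambda',\Theta_{\eta'}M')\big)
\simeq A(\lambda,\lambda')_{\eta-\eta'}\otimes\Hom(M,M').
\]
Under these, composition with a morphism to $(\lambda'',\Theta_{\eta''}M'')$ is
given by
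\begin{equation}\label{star}
(a'\otimes f')\circ(a\otimes f)=m\big(J(\mu+\eta''+x)(a\otimes a')\big)\cdot f'f .
\end{equation}
Here the coefficients of $J$ act on $f'f$ as natural endomorphisms of the identity
of $\cD_\mu$. Every indecomposable object with a non-zero morphism to
$(\lambda',M')$ has the form $(\lambda,\Theta_\eta M)$ with $\eta\in Y_{2h}$.
\end{thm}

\begin{proof}
By Lemma \ref{small} the module $A$ is $b$-small. By \eqref{hom} and Proposition
\ref{modp}(1), the space on the left is
\[
\bigoplus_\zeta A(\lambda,\lambda')_{\zeta-\eta'}\otimes\Hom(\Theta_\eta M,\Theta_\zeta M').
\]
Only $\zeta=\eta$ contributes, by the linkage principle, and $\Theta_\eta$ is fully
faithful. So $a\otimes f\mapsto\phi^a\circ\Theta_\eta(f)$ is the required
isomorphism. By \eqref{comp} and the naturality of $\phi^a$, the composite of
$a\otimes f$ and $a'\otimes f'$ is
\[
(m\otimes1)(1\otimes\phi^{a'})\phi^a\circ\Theta_\eta(f'f).
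\]
Proposition \ref{modp}(2) turns this into \eqref{star}. The last statement holds
because $A\otimes M'$ lies in the classes $\mu+\eta$ with $\eta\in Y_{2h}$, and each
$\Theta_\eta$ is an equivalence.
\end{proof}

\begin{rem}
At deep weights Theorem \ref{presentation} now takes the following form. The
generators are the morphisms $1\otimes f$ of $\cD_\mu$ and the arrows $a\otimes1$,
where $a\in E$ is a weight vector. The two families commute, because $J$ is trivial
when one factor is trivial. The first family satisfies the relations of $\cD_\mu$.
A quadratic relation $t\in E^2$ of $A$ is replaced by $J(\mu+\eta''+x)^{-1}t$. Longer
relations are obtained by iterating \eqref{star}.

If the next digit is also deep, the theorem applies to $\cD_\mu$ in turn. So near a
weight $\sum_ip^i\lambda^i$ with $\lambda^1,\dots,\lambda^{r-1}$ deep, $\cP_r$ is
built from $r$ commuting copies of $\cP_1$. The relations of each copy but the last
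are twisted by $J$, evaluated at the following digit.
\end{rem}

\subsection{Radical series}
For a module $P$ and a simple module $L$ put
\[
[P:L]_t=\sum_j[\rad^jP/\rad^{j+1}P:L]\,t^j,\qquad \ell_t(P)=\sum_L[P:L]_t .
\]

\begin{thm}\label{radical}
Let $r\geq2$, and let $\mu$ be a deep weight in the fundamental alcove. For
$\lambda,\lambda'\in X_1$, $w,w'\in W_p$ and $\eta\in Y_{2h}$ we have
\begin{multline*}
[Q_r(\lambda'+p\,w'\cdot\mu):L_r(\lambda+p\,w\cdot(\mu+\eta))]_t\\
=[Q_1(\lambda'):L_1(\lambda+p\eta)]_t\;[Q_{r-1}(w'\cdot\mu):L_{r-1}(w\cdot\mu)]_t .
\end{multline*}
This accounts for all composition factors of $Q_r(\lambda'+p\,w'\cdot\mu)$.
\end{thm}

\begin{proof}
For projective modules, $\Hom(P,\rad^jP')$ is the $j$-th power $\rad^j(P,P')$ of the
radical of the category. By the last statement of Theorem \ref{main}, if the target
is $(\lambda',M')$ we can compute these powers among the objects of that theorem.
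Filter their morphism spaces by
\[
\mathcal F^l=\sum_{i+j=l}(\rad^iA)_{\eta-\eta'}\otimes\rad^j(M,M').
\]
Each $\rad^iA$ is $G$-stable and $J$ is natural, so \eqref{star} gives
$\mathcal F^l\mathcal F^{l'}\subset\mathcal F^{l+l'}$. Between indecomposable objects,
$\mathcal F^0/\mathcal F^1$ is $k$ if they are isomorphic and $0$ otherwise. Hence
$\mathcal F^1$ is the radical, and $\rad^l\subset\mathcal F^l$.

We prove the opposite inclusion for $\eta'=0$. As
$a\otimes f=(a\otimes1)\circ(1\otimes f)$, it suffices to show that
$a\otimes1\in\rad^i$ for $a\in(\rad^iA)_\eta$. We use induction on $i$, the case
$i\leq1$ being known. Write $a=m(s)$ with $s\in(\rad\,A\otimes\rad^{i-1}A)_\eta$.
Expand
\[
J(\mu+x)^{-1}s=\sum_j z_j\,a_j\otimes a'_j ,
\]
with $z_j$ central and with weight vectors $a_j\in\rad\,A$, $a'_j\in\rad^{i-1}A$. By
\eqref{star} we have $a\otimes1=\sum_j(a'_j\otimes1)\circ(a_j\otimes z_j)$, and this
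lies in $\rad^i$ by induction.

Thus the graded space of the radical filtration is the tensor product of those of
$A(\lambda,\lambda')_\eta=\Hom_{G_1T}(Q_1(\lambda+p\eta),Q_1(\lambda'))$ and of
$\Hom(M,M')$. Take $M=Q_{r-1}(w\cdot\mu)$ and $M'=Q_{r-1}(w'\cdot\mu)$, and use
$\Theta_\eta M\simeq Q_{r-1}(w\cdot(\mu+\eta))$.
\end{proof}

\begin{cor}
Let $\lambda=\sum_{i=0}^rp^i\lambda^i$ with $\lambda^i\in X_1$ for $i<r$. Suppose that
$\lambda^1,\dots,\lambda^{r-1}$ are deep. Then
\[
\ell_t(Q_r(\lambda))=\prod_{i=0}^{r-1}\ell_t(Q_1(\lambda^i)).
\]
If moreover $\lambda^0$ is regular and $p$ exceeds a bound depending only on $R$, then
$Q_r(\lambda)$ is rigid of Loewy length $2r|R^+|+1$.
\end{cor}

\begin{proof}
The formula follows by summing Theorem \ref{radical} and using induction on $r$. A
module $P$ which is self-dual for the contravariant duality has socle layers of the
same lengths as its radical layers. So it is rigid if and only if $\ell_t(P)$ is
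palindromic. Lusztig's conjecture holds for large $p$ \cite{AJS}. Under it,
$Q_1(\nu)$ is rigid of Loewy length $2|R^+|+1$ for every regular $\nu$, see \cite{AK}
and \cite[II.D]{RAG}. A product of palindromic polynomials is palindromic.
\end{proof}

For fixed $r$, the proportion of $p^r$-restricted weights which satisfy these
hypotheses tends to $1$ as $p\to\infty$.

\section{The $SL_3$-case}

In Subsections \ref{block} and \ref{cross} we take $G=SL_3$ and $p\geq7$. Let $V$ be
the natural module, with weights $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Put
$V_+=V$, $V_-=V^*$ and $\g=\mathfrak{sl}_3$.

\subsection{A singular block of $G_1$}\label{block}
The weights
\[
\lambda_+=(p-1,p-2),\qquad\lambda_0=(p-2,0),\qquad\lambda_-=(0,p-1)
\]
make up a block of $G_1$. Such blocks have been studied for $SL_n$ by Hardesty
\cite{Ha}. We derive what we need. The three Weyl modules are simple, of dimensions
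$p(p-1)(2p-1)/2$, $p(p-1)/2$ and $p(p+1)/2$. Dividing the characters of
$Q(\lambda_+),Q(\lambda_0),Q(\lambda_-)$ by that of the Steinberg module $St$ gives
\[
\sum_je^{\varepsilon_j},\qquad\sum_{i\neq j}e^{\varepsilon_j+p\varepsilon_i},\qquad
\sum_je^{\varepsilon_j-p\varepsilon_j}.
\]
Indeed, these are the orbit sums of the highest weights. By reciprocity they
contribute $1$, $2$ and $1$ composition factors to each baby Verma module in the block,
and this already accounts for its dimension $p^3$. In particular
$Q(\lambda_+)=St\otimes V$. Counting common baby Verma factors, and writing $+,0,-$ for
the three weights, we find
\begin{gather*}
A(\pm,\pm)\simeq k^3,\qquad A(\pm,0)\simeq V_\pm^{\oplus2},\qquad
A(0,\pm)\simeq(V_\pm^*)^{\oplus2},\\
A(-,+)\simeq V,\qquad A(+,-)\simeq V^*,\qquad A(0,0)\simeq\g\oplus k^4 .
\end{gather*}

\begin{lem}\label{Ablock}
\begin{enumerate}
\item The only arrow spaces in this block are $E(\pm,0)\simeq V_\pm$ and
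$E(0,\pm)\simeq V_\pm^*$. Write their elements as $u_\pm(v)$ and $d_\pm(\theta)$.
\item We have $d_\pm(\theta)u_\pm(v)=\theta(v)y_\pm$, where
$A(\pm,\pm)=k[y_\pm]/(y_\pm^3)$. Moreover
$A(\pm,0)=u_\pm(V_\pm)\oplus u_\pm(V_\pm)y_\pm$, and dually for $A(0,\pm)$.
\item Consider the map
\[
\End(V_+)\oplus\End(V_-)\to\rad^2A(0,0)/\rad^3A(0,0)
\]
given on the two summands by $v\otimes\theta\mapsto u_\pm(v)d_\pm(\theta)$. It is
surjective, and its kernel is $\{(X,-\kappa X^{t})\mid X\in\g\}$ for some
$\kappa\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Simple $G_1$-modules have no self-extensions \cite[II.12.9]{RAG}. For
$\nu'\not>\nu$ we have
$\Ext^1(L_1(\nu),L_1(\nu'))=\Hom(\rad\,\Delta_1(\nu),L_1(\nu'))$. The decomposition
numbers are at most $1$, so all weight multiplicities of the $E(\cdot,\cdot)$ are at
most $1$.

If $E(-,+)\neq0$, then $L_1(\lambda_-+p\varepsilon_3)$ is a quotient of
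$\rad\,\Delta_1(\lambda_+)$. But this module contains the lowest weight of
$\Delta_1(\lambda_+)$, so it is the simple socle. It would then split off from
$\rad\,\Delta_1(\lambda_+)$, which is indecomposable of length $3$. So $E(-,+)=0$, and
by duality $E(+,-)=0$. Since the block is connected, (1) follows.

(2) Let $E_{ij}$ denote the action of the matrix unit $e_{ij}$, normalized by
$\sum E_{ii}=0$, and put $\Omega=\sum e_{ij}\otimes E_{ji}$. Let $t$ be the nilpotent
part of $\Omega$ on $St\otimes V$. Apply $t^2$ to $v_3\otimes s$, where $v_1,v_2,v_3$ is
the standard basis and $s$ is the highest weight vector of $St$. The $v_1$-component of
the result is $E_{21}E_{32}s$ plus a multiple of $E_{31}s$. This is non-zero by the PBW
theorem. So $A(+,+)=k[t]/(t^3)$. The same holds for $St\otimes V^*=Q((p-2,p-1))$. The
weights $(p-2,p-1)$ and $\lambda_-$ lie in the same facet, so by translation it holds
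for $A(-,-)$ as well.

We treat both signs together and omit them from $u$, $d$ and $y$. By (1) the radical of
$A(\pm,\pm)$ is $A(0,\pm)\circ A(\pm,0)$. As $t^2\neq0$, it follows that $t$ acts
non-trivially on $A(\pm,0)$. Its image there is a copy of $V_\pm$ inside $\rad^2A$, and
it equals its kernel. Hence $A(\pm,0)=u(V_\pm)\oplus u(V_\pm)t$ and $u(V_\pm)t^2=0$. The
dual statement holds for $A(0,\pm)$. Since $G$ acts trivially on $A(\pm,\pm)$, we have
$d(\theta)u(v)=\theta(v)y$ for some $y$. This $y$ generates the radical of $A(\pm,\pm)$,
and (2) follows.

(3) The quiver is bipartite, so $\rad^3A(\pm,0)=u(V_\pm)y$. Therefore
\[
\rad^5A(\pm,0)=\rad^2A(0,0)\,u(V_\pm)y\subset u(V_\pm)y^2=0,
\]
and dually $\rad^5A(0,\pm)=0$. So the elements of $\rad^3A(0,0)=\rad^4A(0,0)$ map
$Q(\lambda_0)$ into its simple socle, and this space has dimension at most $1$.

The map in (3) is surjective by (1). Its source is $\g^2\oplus k^2$. Its target has
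dimension at least $10$ and contains $\g$ at most once. So the kernel is a copy of $\g$.
It remains to see that the map is injective on each summand. Suppose that
$\sum_iu(v_i)d(\theta_i)\in\rad^3A$. Composing with $d(\theta)$ and $u(v)$ gives
\[
\sum_i\theta(v_i)\theta_i(v)\,y^2\in\rad^6A(\pm,\pm)=0
\]
for all $\theta$ and $v$. Hence $\sum_iv_i\otimes\theta_i=0$.
\end{proof}

\subsection{Six loops and their cross-ratios}\label{cross}
Let $\mu$ be a deep weight in the fundamental alcove. We consider two cases at once.
Either $\cD=\T(G)$ and $M=L(\mu)$, or $\cD=\cP_{r-1}$ with $r\geq2$ and
$M=T_{r-1}(\mu)$. The local algebra $\Lambda=\End(M)$ has dimension $1$ in the first
case. In the second case it has dimension $6$, because $M$ has six distinct baby Verma
factors \cite[\S5.5]{A}. Set
\[
P_0=(\lambda_0,M),\qquad P_{\pm,i}=(\lambda_\pm,\Theta_{\pm\varepsilon_i}M)\quad(i=1,2,3),
\]
and let $\Gamma_\mu$ be the endomorphism algebra of the direct sum of these seven
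modules. By Theorem \ref{main} and the list of the $A(\cdot,\cdot)$ above,
$\dim\Gamma_\mu=60\dim\Lambda$. The summand $P_0$ is distinguished by the dimension of
its endomorphism ring.

Let $\fr$ be the radical of $\Gamma_\mu$. By Lemma \ref{Ablock}(2) and Theorem
\ref{main}, the spaces of morphisms $P_0\to P_{\pm,i}$ and $P_{\pm,i}\to P_0$ are
one-dimensional modulo $\fr^2$. They are spanned by weight vectors $d_\pm\otimes1$ and
$u_\pm\otimes1$. Composing these gives six loops $\sigma_{\pm,i}\in\End(P_0)$, each well
defined modulo $\fr^3$ up to a scalar. Let $\mathcal K\subset k^6$ be the space of
linear relations among them modulo $\fr^3$. Up to permuting and rescaling the
coordinates, $\mathcal K$ depends only on the isomorphism class of $\Gamma_\mu$.

\begin{prop}\label{crossratio}
We have $\dim\mathcal K=2$, so the six coordinate functions define six points of the
projective line $\mathbb P(\mathcal K^*)$. For each $\alpha\in R^+$, four of these points
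have cross-ratio
\[
\big(1-\langle\mu+\rho,\alpha^\vee\rangle^2\big)^{-1}.
\]
\end{prop}

\begin{proof}
We first reduce to the case $M=L(\mu)$. The loops lie in
$I=(\rad^2A(0,0))_0\otimes\Lambda$, and we claim that
\[
I\cap\fr^3=(\rad^3A(0,0))_0\otimes\Lambda+(\rad^2A(0,0))_0\otimes\rad\,\Lambda .
\]
The inclusion $\subset$ follows by reducing \eqref{star} modulo $\rad\,\Lambda$. For the
converse, recall that $J$ is invertible. So the untwisted products
$u_\pm(v)d_\pm(\theta)\otimes1$ of weight zero are $\Lambda$-linear combinations of the
$\sigma_{\pm,i}$, and they lie in $\fr^2$. Inserting the invariant element $y_\pm$ shows
in the same way that $u_\pm(v)y_\pm d_\pm(\theta)\otimes1\in\fr^3$. By Lemma
\ref{Ablock} the first elements span $\rad^2A(0,0)_0$ modulo $\rad^3A$, and the second
span $\rad^3A(0,0)_0$. This proves the claim. Hence $\mathcal K$ depends only on
$J(\mu)$, and it is the same in both cases.

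So let $M=L(\mu)$, and use \eqref{hom} and \eqref{comp}. The loop $\sigma_{\pm,i}$ is the
image of an element of $\Hom_G(M,\End(V_\pm)\otimes M)=\End_G(V_\pm\otimes M)$. This
element is a non-zero multiple of the projection onto the summand
$L(\mu\pm\varepsilon_i)$. By Lemma \ref{Ablock}(3) we therefore have
$\mathcal K\simeq\Hom_G(M,\g\otimes M)$, which has dimension $2$. Up to non-zero scalars,
the six coordinates of an element $z$ of this space are its eigenvalues on the summands
of $V\otimes M$ and $V^*\otimes M$. We write $z^*=-z^t$ for its action on $V^*\otimes M$,
where the transpose is taken in the first factor.

Write $\mu+\rho=(l_1,l_2,l_3)\in k^3$ with $\sum l_i=0$, and put $l_{ij}=l_i-l_j$. The
Casimir element $\sum E_{ij}E_{ji}$ acts on $M$ by $\gamma=\sum l_i^2-2$. The operator
$\Omega$ acts on $L(\mu+\varepsilon_i)$ by $l_i-1$, and $\Omega^*$ acts on
$L(\mu-\varepsilon_i)$ by $-l_i-1$. Put
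\[
q(s)=s^2+\tfrac32s-\tfrac13\gamma .
\]
Both $\Omega$ and $q(\Omega)$ have trace zero over $V$, so they lie in
$\Hom_G(M,\g\otimes M)$. From $\sum_j[E_{ji},E_{kj}]=-3E_{ki}$ we get
$(\Omega^2)^*=-(\Omega^*)^2-3\Omega^*$, and hence $q(\Omega)^*=-q(\Omega^*)$. Evaluated on
the pair $\Omega,q(\Omega)$, the six coordinate functions are thus proportional to the
vectors
\[
U_i=\big(l_i-1,\;q(l_i-1)\big),\qquad D_j=\big(l_j+1,\;q(-l_j-1)\big).
\]
Their determinants are given by
\[
-3\det(U_i,D_j)=3(l_i-1)(l_j+1)(l_{ij}+1)+\gamma\,(l_{ij}-2).
\]
Let $\{i,j,k\}=\{1,2,3\}$. Using $l_1+l_2+l_3=0$, this factors as
\begin{align*}
-3\det(U_i,D_i)&=1-l_{jk}^2,\\
-3\det(U_i,D_j)&=(l_{ij}-1)(l_{ik}-1)(l_{jk}+1).
\end{align*}
These numbers are non-zero because $\mu$ is deep. So $\Omega$ and $q(\Omega)$ form a
basis, and
\[
\frac{\det(U_i,D_i)\det(U_j,D_j)}{\det(U_i,D_j)\det(U_j,D_i)}=\frac1{1-l_{ij}^2}.\qedhere
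\]
\end{proof}

\begin{rem}
If $J$ is replaced by the identity, Lemma \ref{Ablock}(3) shows that the six points
coincide in pairs, so the quotient above becomes $0$. Hence $\Gamma_\mu$ is never the
corresponding algebra in the untwisted tensor product.
\end{rem}

\subsection{Independence of $p$ fails}
For $r=1$ and fixed $d$, the number of isomorphism classes of algebras
$\End_{G_1T}(P)$ of dimension at most $d$, with $P$ projective, is bounded independently
of $p$. This follows from the translation principle and periodicity, and \cite{AJS} shows
much more. For $r\geq2$ the situation is different.

\begin{thm}\label{noAJS}
Let $r\geq2$, and suppose that $G$ is $SL_3$ or has rank at least $3$. There are constants
$c>0$ and $d$, depending only on $R$ and $r$, with the following property. For all large
$p$, the algebras $\End_{G_rT}(P)$ of dimension at most $d$, with $P\in\cP_r$, fall into at
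least $cp^2$ isomorphism classes.

For $SL_3$ one can take $d=360$. For $SL_3$ the same conclusion also holds for the
$60$-dimensional endomorphism algebras of tilting $G$-modules.
\end{thm}

\begin{proof}
Let $G=SL_3$. For large $p$ the fundamental alcove contains at least $p^2/4$ deep weights.
Six points have at most $360$ cross-ratios. By Proposition \ref{crossratio}, the
isomorphism class of $\Gamma_\mu$ therefore leaves at most $720$ possibilities for each of
the two coordinates of $\mu$. This proves the statements about $SL_3$.

If $G$ has rank at least $3$, choose a set $I$ of two simple roots of type $A_2$. We use
truncation to the Levi subgroup, as in \cite{Do}. The seven summands defining $\Gamma_\mu$
have highest weights in one coset of the root lattice of $SL_3$. Lift these to weights
$\nu_0,\dots,\nu_6\in X$ in one coset $\mathfrak c$ of $\Z I$, and put
$P=\bigoplus_jT_r(\nu_j)$. Let $P'$ be the sum of the $T_r(\nu)$ over all
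$\nu\notin\mathfrak c$ for which $\Delta_r(\nu)$ occurs in $P$.

Consider modules all of whose weights are bounded above by elements of $\mathfrak c$. Taking
the sum of the weight spaces with weights in $\mathfrak c$ is an exact functor on these. For
$\nu\in\mathfrak c$ it sends $\Delta_r(\nu)$ and $\nabla_r(\nu)$ to the corresponding modules
for $SL_3$, and it preserves $\Hom(\Delta_r(\nu),-)$. It kills the other $\Delta_r(\nu)$ and
$\nabla_r(\nu)$, and it kills $P'$.

Now use the cellular basis $c^\nu_{ij}$ of $\End(P)$ from \cite[\S5.1]{A}. The elements with
$\nu\in\mathfrak c$ are sent to a cellular basis of the endomorphism algebra of the truncated
module. The other elements factor through $P'$. In particular the functor is surjective on
morphisms, so the truncation of each $T_r(\nu_j)$ is indecomposable. It follows that
$\Gamma_\mu$ is the quotient of $\End(P\oplus P')$ by the ideal generated by the identity of
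$P'$.

Each indecomposable projective $G_1T$-module is a summand of a module obtained from a
translate of $St$ by a bounded number of translation functors. So its number of baby Verma
factors is bounded in terms of $R$. For $G_rT$ the corresponding number is a product of $r$
such numbers. Hence $\dim\End(P\oplus P')\leq d$ for some $d$ depending only on $R$ and $r$.
An algebra of dimension at most $d$ has at most $2^d$ ideals generated by an idempotent. The
result now follows from the case of $SL_3$.
\end{proof}

\end{document}
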